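# Undecidability of Exact Matrix Product Ground States in Frustration-Free Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that no algorithm decides whether a frustration-free quantum spin chain has an exact matrix product ground state. We prove this for translation-invariant nearest-neighbor interactions on sites of fixed dimension, in two settings. For open chains, the problem is undecidable even if the ground state is unique and the spectral gap is at least $1/2$ at every length. For the infinite chain, the existence of a finitely correlated ground state is undecidable in local dimension $40$. The proofs use a dilute gas of computation histories whose amplitudes evaluate polynomials, together with the representation theory of Sklyanin algebras.

**Index Terms.** Matrix product states, finitely correlated states, frustration-free Hamiltonians, spectral gap, undecidability.

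## I. Introduction

Matrix product states (MPS), also called finitely correlated states [1], [2], describe a state of a spin chain by finitely many matrices. The size of the matrices is the bond dimension. They give the exact ground state of the AKLT model [3], and every injective MPS is the unique ground state of a gapped frustration-free Hamiltonian [1], [2]. Unique ground states of gapped chains are well approximated by MPS [4], and the approximations can be found in polynomial time [5].

We study the converse problem: given the Hamiltonian, is a ground state exactly an MPS? In practice one fixes a bond dimension and solves polynomial equations for the matrices, as in [6]. This search comes with no stopping rule.

Partial answers are known. Frustration-free two-body Hamiltonians on qubits have a ground state that is a product of one-qubit and two-qubit states [7]. Generic qudit chains with constraints of small rank have product ground states [8]. Matsui [9] showed that pure translation-invariant zero-energy states are finitely correlated when the degeneracy on intervals is bounded; see also [10]. Without this hypothesis the Schmidt rank can be unbounded, as in the area-weighted Motzkin chain [11], which is gapped for weights below one [12]. To our knowledge, the decidability of the converse problem for frustration-free chains has not been settled.

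Several related problems are undecidable. These include the spectral gap in two dimensions [13] and in one dimension [14], and various questions about a given tensor network [15], [16]. The construction in [14] also makes ground state properties undecidable. However, its Hamiltonians are frustrated, and the gap closes in one of the two cases to be distinguished. Shiraishi [17] recently showed that frustration-freeness itself is decidable in each fixed local dimension, although the required cutoff length cannot be computed from the dimension.

We prove that exact solvability by MPS is undecidable in a fixed local dimension, even for frustration-free chains. Theorem 3 gives a one-parameter family of open chains with unique ground states and a uniform gap. The parameters at which the ground state is an MPS are the roots of an arbitrary recursively enumerable set of integer polynomials. In particular, the bond dimension admits no computable bound (Corollary 10). Theorem 11 treats the infinite chain, with no boundary condition. It shows that the existence of any finitely correlated ground state, pure or mixed and of any period, is undecidable.

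Section II constructs the gapped family. Section III determines its ground states and completes the proof of Theorem 3. Section IV treats the infinite chain.

**Remark 1.** History states go back to Feynman and Kitaev [18]. Their translation-invariant form, with well-formedness enforced by neighboring letters, is due to Gottesman and Irani [19]. Nonuniform weights on histories appear in [20], and separators that cut a chain into computing segments appear in [14]. Our gap estimate is the method of squaring the Hamiltonian [21], [1]. The steps specific to this paper are the rank count that makes the gap independent of the computation, the criterion for finite correlation in Proposition 9, and the use of a Sklyanin algebra to exclude ground states without separators.

**Remark 2.** We do not prove a common strengthening of the two theorems. Uniqueness in Theorem 3 relies on the boundary terms; without them there are additional product ground states. Theorem 11 makes no claim about the gap, and it does not exclude non-periodic ground states of bounded Schmidt rank.

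### Notations

Each site carries $\mathbb C^d$, with an orthonormal basis of *letters*. A vector $\psi$ on $n$ sites is identified with its amplitude function on words of length $n$.

An *interaction* is a positive semidefinite operator $h$ on $\mathbb C^d\otimes\mathbb C^d$. Its copy on sites $j,j+1$ is $h_j$. It is *frustration-free* if $\sum_{j=1}^{n-1}h_j$ has a nonzero kernel for every $n$. In that case, a *ground state* of the infinite chain means a state $\omega$ with $\omega(h_j)=0$ for all $j$. For periodic states this is equivalent to minimizing the mean energy.

The *correlation rank* of $\omega$ at a cut is the rank of the bilinear form $(X,Y)\mapsto\omega(X\otimes Y)$, where $X$ and $Y$ are local observables on the two sides. A pure state of Schmidt rank $D$ has correlation rank at most $D^2$. A state of the infinite chain is *finitely correlated* if it is periodic and has finite correlation rank at every cut. This includes all MPS with a finite unit cell, and the mixed states of [1].

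## II. A Gapped Chain for a Weighted Turing Machine

Our first result is the following.

**Theorem 3.** *Let $\mathcal P\subseteq\mathbb Z[x]$ be recursively enumerable, and let $\eta>0$. There exist $d$, diagonal projections $b,b'$ on $\mathbb C^d$, and an interaction $h(x)$ with entries in $\mathbb Q[x]$ of degree at most two, such that the following hold for every real $x\in[0,1]$.*

1. *The interaction $h(x)$ is within distance $\eta$ of a fixed diagonal projection.*
2. *For every $n\ge2$, the kernel of*
$$H_n(x)=b_1+\sum_{j=1}^{n-1}h_j(x)+b'_n$$
*is spanned by one vector $\Psi_n$, and all other eigenvalues are at least $1/2$.*
3. *As both ends of the chain recede, the normalized ground states converge to a translation-invariant state $\omega_x$.*
4. *The following are equivalent:*
   - *(a) $p(x)=0$ for some $p\in\mathcal P$.*
   - *(b) There are finite matrices $A^s$ and vectors $l,r$ such that, for all $n\ge2$,*
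$$\Psi_n\propto\sum_{s_1,\dots,s_n}\langle l|A^{s_1}\cdots A^{s_n}|r\rangle\,|s_1\cdots s_n\rangle .$$
   - *(c) The Schmidt ranks of $\Psi_n$ are bounded over all $n$ and all cuts.*
   - *(d) The state $\omega_x$ is finitely correlated.*

The boundary terms can be absorbed into translation-invariant terms. Indeed, $H_n$ is the sum of the one-site term $b+b'$ over all sites and the two-site term $h-1\otimes b-b'\otimes1$ over all bonds.

Let $K$ be an undecidable recursively enumerable set of positive integers. Taking $\mathcal P=\{kx-1:k\in K\}$ gives the following.

**Corollary 4.** *There is a fixed family as in Theorem 3 for which the following problem is undecidable: given a positive integer $k$, determine whether the ground states at $x=1/k$ satisfy (b), or equivalently (c) or (d).*

Other choices of $\mathcal P$ give families whose ground state is an MPS exactly when $x$ is rational, or exactly when $x$ is algebraic.

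The proof of Theorem 3 occupies this section and the next.

### A. The Machine

We use a deterministic Turing machine whose tape is a finite sequence of cells. It starts on two cells, with the head on the second. At each step it reads and writes a symbol, changes its control state, and moves by one cell. It never moves left from the first cell. A move to the right from the last cell appends a blank cell.

A *configuration* consists of a tape of length at least two, the head position, the control state, and an arrow giving the direction of the last move. The initial configuration $c_0$ has the arrow $\to$. Write $c_0,c_1,\dots$ for the run.

Each instruction also carries one of the following linear maps on a register $(\alpha,\beta)\in\mathbb R^2$:
$$(\alpha,\beta)\mapsto(\alpha,\beta),\quad(x\alpha,\beta),\quad(\alpha\pm\beta,\beta),\quad(0,\alpha).\tag{1}$$
The register does not affect the run. Let $M(c)$ be the matrix of the instruction executed in configuration $c$, and put
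$$v_0=(0,1)^T,\qquad v_{t+1}=M(c_t)v_t .$$

**Proposition 5.** *There is such a machine, depending only on $\mathcal P$, with the following properties for all $x\in[0,1]$.*

1. *It runs forever and its tape length is unbounded. In particular, the $c_t$ are distinct.*
2. *If $t(\ell)$ is the first time at which the tape has length $\ell$, then $t(\ell)/\ell\to\infty$.*
3. *We have $\|v_t\|\le2^t$.*
4. *If $x$ is a root of a member of $\mathcal P$, then $v_t=0$ for all large $t$. Otherwise $v_t\ne0$ for all $t$.*

*Proof.* Let $p_1,p_2,\dots$ be a computable enumeration of $\mathcal P\cup\{1\}$, with repetitions allowed. In round $i$, the machine stores $i$ on its tape and computes $p_i$, applying the identity to the register.

It then goes through the coefficients of $p_i$, starting with the leading one. For a coefficient $a$, it applies $(\alpha,\beta)\mapsto(x\alpha,\beta)$ once. It then applies $(\alpha,\beta)\mapsto(\alpha\pm\beta,\beta)$ exactly $|a|$ times, with the sign of $a$. By Horner's rule, this takes $(0,\beta)$ to $(p_i(x)\beta,\beta)$. The round ends with the last map in (1).

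After round $i$ the register is $(0,\,p_1(x)\cdots p_i(x))$, and its second entry changes only at the end of a round. This proves property 4. Property 1 holds because the machine stores $i$, and a deterministic run that repeats a configuration is eventually periodic. Property 3 holds because each map in (1) has norm at most $2$.

Finally, after each extension of the tape, let the head walk to the first cell and back, using marked symbols and the identity map. Then $t(\ell+1)-t(\ell)\ge\ell$ for $\ell\ge3$, which gives property 2. ∎

### B. The Interaction

Every letter has a left label and a right label in $\{\mathsf O,\mathsf L,\mathsf R\}$. The labels stand for "outside a tape", "left of a head" and "right of a head". The ordered pair of labels is the *type* of the letter. There are three kinds of letters.

- The *vacuum letter* $0$ has type $\mathsf{OO}$.
- For each tape symbol there are four *tape letters*, of types $\mathsf{OL},\mathsf{LL},\mathsf{RR},\mathsf{RO}$.
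- A *head letter* records a tape symbol, a control state, an index $i\in\{1,2\}$ and an arrow. With the arrow $\to$, its type is $\mathsf{LR}$ or $\mathsf{LO}$. With the arrow $\leftarrow$, its type is $\mathsf{OR}$ or $\mathsf{LR}$.

A word is *legal* if neighboring letters agree on their common label. It is *closed* if it is legal and both outer labels are $\mathsf O$.

A closed word splits uniquely at its $\mathsf O$ labels into vacuum letters and *clusters*. A cluster has length at least two and contains exactly one head letter. It describes a configuration $c$ together with an index $i$, and we denote it by $[c,i]$.

A legal pair of letters is *leading* if its second letter is a head with arrow $\to$, or its first letter is a head with arrow $\leftarrow$. The other letter of a leading pair is necessarily a tape letter. Every cluster contains exactly one leading pair, formed by the head and the cell it came from.

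Define an operator $F=F(x)$ on $\mathbb C^d\otimes\mathbb C^d$ as follows.

- It sends $00$ to the two-letter cluster $[c_0,2]$.
- Consider a legal pair that begins with a head of index $i$ whose instruction moves right. Suppose that the common label is $\mathsf R$, or that the second letter is $0$. Then $F$ sends the pair to $\sum_jM_{ji}|q_j\rangle$. Here $M$ is the matrix of the instruction, and $q_j$ shows the two cells after the step, with index $j$ and the same outer labels. A letter $0$ becomes the appended blank cell.
- A pair with common label $\mathsf L$ that ends with a head whose instruction moves left is treated in the same way.
- All other pairs are sent to zero.

Thus $F$ is supported on legal pairs, its range lies in the span of the leading pairs, and it preserves both outer labels.

Let $\Pi_{\rm ill}$ and $\Pi_{\rm lead}$ be the projections onto the illegal pairs and the leading pairs. Define
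$$h=\Pi_{\rm ill}+(\Pi_{\rm lead}-\varepsilon F)^\dagger(\Pi_{\rm lead}-\varepsilon F).\tag{2}$$
Let $b$ project onto the letters whose left label is not $\mathsf O$. Let $b'$ project onto those whose right label is not $\mathsf O$.

At $\varepsilon=0$, the interaction is the diagonal projection $h^0=\Pi_{\rm ill}+\Pi_{\rm lead}$. Fix a rational $\varepsilon\in(0,1/4]$ so small that
$$\|h-h^0\|\le\min(\eta,1/20)\tag{3}$$
for all $x\in[0,1]$, and so that the same holds for every smaller nonnegative $\varepsilon$. This gives part 1 of Theorem 3.

The range of $h$ is spanned by the illegal pairs and by the vectors
$$r_q=|q\rangle-\varepsilon F^\dagger|q\rangle,\qquad q\text{ leading}.$$
Consequently, $H_n\psi=0$ if and only if $\psi$ is supported on closed words and
$$\psi(uqw)=\varepsilon\sum_{q'}\langle q|F|q'\rangle\,\psi(uq'w)\tag{4}$$
for every leading pair $q$ and all words $u,w$ of total length $n-2$.

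### C. The Spectral Gap

**Proposition 6.** *For all $n\ge2$ and $x\in[0,1]$, the kernel of $H_n$ is one-dimensional, and all nonzero eigenvalues are at least $1/2$.*

*Proof.* The spanning set above shows that $\operatorname{rank}h\le\operatorname{rank}h^0$. By (3), the nonzero eigenvalues of $h$ lie in $[19/20,21/20]$.

We claim that on three sites
$$\operatorname{rank}(h_1+h_2)\le\operatorname{rank}(h^0_1+h^0_2).\tag{5}$$
The range of $h_1+h_2$ is spanned by the illegal words of length three and the vectors $r_q\otimes|s\rangle$ and $|s\rangle\otimes r_q$. Suppose that the word $qs$ is illegal. Since $F$ preserves outer labels, $r_q\otimes|s\rangle$ is then a combination of illegal words and can be omitted. The same applies to $sq$.

Next, no legal word of length three contains two leading pairs. If the middle letter were a head, it would need both arrows. If it were a tape letter, it would need the type $\mathsf{RL}$, which does not exist.

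The remaining spanning vectors are therefore indexed by the words that are illegal or contain a leading pair. The number of these words is $\operatorname{rank}(h_1^0+h_2^0)$, which proves (5).

By (3) and (5), the nonzero eigenvalues of $h_1+h_2$ are at least $9/10$. Hence
$$h_1h_2+h_2h_1=(h_1+h_2)^2-h_1^2-h_2^2\ \ge\ -\tfrac{3}{20}(h_1+h_2).$$
Put $G=\sum_jh_j$. Terms on disjoint bonds commute and have positive semidefinite products, so
$$G^2\ge\left(\tfrac{19}{20}-\tfrac{6}{20}\right)G\ge\tfrac12G .$$
The projections $b_1$ and $b'_n$ commute with $G$ and with each other. Thus $H_n$ has no eigenvalue in $(0,1/2)$.

This argument applies to every smaller $\varepsilon$. By continuity of the eigenvalues, $\dim\ker H_n$ equals its value at $\varepsilon=0$. There the kernel is spanned by the closed words with no leading pair, and the only such word is $0^n$. ∎

## III. The Ground State and Its Schmidt Rank

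### A. A Gas of Computation Histories

Define the amplitude of a cluster by
$$\phi([c_t,i])=\varepsilon^{t+1}(v_t)_i ,$$
and put $\phi([c,i])=0$ if $c$ does not occur in the run. This is well defined because the $c_t$ are distinct.

Let $\Psi_n$ vanish on words that are not closed. On a closed word, let it equal the product of the amplitudes of the clusters. In particular, $\Psi_n(0^n)=1$.

**Proposition 7.** *The vector $\Psi_n$ spans $\ker H_n$.*

*Proof.* By Proposition 6, it suffices to check (4). If $uqw$ is not closed, then neither is any word contributing to the right side, and both sides vanish.

Otherwise, $q$ lies in a cluster $[c,j]$. The nonzero entries $\langle q|F|q'\rangle$ describe the following replacements of this cluster:

- by $00$, if the cluster is $[c_0,2]$;
- by $[c',i]$, where $c'$ is a predecessor of $c$ with the same tape length;
- by $[c',i]\,0$, where $c'$ is a predecessor of $c$ with a shorter tape.

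Every predecessor of $c$ occurs in this list, because the arrow in $c$ identifies the two cells involved in the last step. The other clusters are unchanged. So (4) follows from
$$\phi([c,j])=\varepsilon\,\mathbf 1_{\{c=c_0\}}(v_0)_j+\varepsilon\sum_{c'\to c}\sum_iM(c')_{ji}\,\phi([c',i]).$$
If $c=c_t$ with $t\ge1$, its only predecessor in the run is $c_{t-1}$, and the identity is the recursion for $v_t$. In all other cases no predecessor of $c$ lies in the run, and the identity is immediate. ∎

This proves part 2 of Theorem 3. Note that the machine need not be reversible.

### B. The Thermodynamic Limit

Put $z_1=1$. For $\ell\ge2$, let $z_\ell$ be the sum of $|\phi|^2$ over clusters of length $\ell$. Proposition 5 and $\varepsilon\le1/4$ give
$$z_\ell\le\sum_{t\ge t(\ell)}4^{-t}\le2\cdot4^{-t(\ell)},\qquad\text{so}\qquad z_\ell^{1/\ell}\to0.\tag{6}$$
There is therefore a unique $\lambda\ge1$ with $\sum_\ell z_\ell\lambda^{-\ell}=1$. Moreover, $\mu=\sum_\ell\ell z_\ell\lambda^{-\ell}$ is finite.

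Let $C_\ell$ be the diagonal projection on $\ell\ge2$ consecutive sites that requires both outer labels to be $\mathsf O$, and all other labels to differ from $\mathsf O$. It is a tensor product of one-site projections. On legal words, it tests whether these sites form one cluster.

**Proposition 8.** *The normalized ground states converge to a translation-invariant state $\omega_x$, and*
$$\omega_x(C_\ell)=z_\ell\lambda^{-\ell}/\mu.\tag{7}$$

*Proof.* Put $Z_n=\|\Psi_n\|^2$, with $Z_0=Z_1=1$. Splitting off the first vacuum letter or cluster gives $Z_n=\sum_{\ell\le n}z_\ell Z_{n-\ell}$.

Since $z_1>0$, the renewal theorem [22] gives $Z_n\lambda^{-n}\to1/\mu$. The numbers $Z_n\lambda^{-n}$ are positive, so they are bounded above and bounded away from zero. Hence, for a constant $B$,
$$\frac{Z_mZ_{m'}}{Z_{m+k+m'}}\le B\lambda^{-k},\qquad\lim_{m,m'\to\infty}\frac{Z_mZ_{m'}}{Z_{m+k+m'}}=\frac{\lambda^{-k}}{\mu}.\tag{8}$$

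Let $X$ be an observable supported on $[1,k]$, inside a chain that extends beyond this interval on both sides. For $i\le0$ and $j>k$, let $\Pi_{ij}$ project onto the following event: $i$ is the last site at most $0$ with left label $\mathsf O$, and $j$ is the first site beyond $k$ with right label $\mathsf O$.

These projections are mutually orthogonal and commute with $X$, and their sum fixes the ground state. On the event $\Pi_{ij}$, the ground state factors across the two ends of $[i,j]$. Thus the expectation of $X$ is
$$\sum_{i,j}\frac{Z_mZ_{m'}}{Z_{m+(j-i+1)+m'}}\,\langle\Psi_{[i,j]}|\Pi_{ij}X|\Psi_{[i,j]}\rangle ,$$
where $m,m'$ count the sites on either side of $[i,j]$.

For $X=1$ this sum equals $1$. Fatou's lemma and (8) therefore give
$$\sum_{i,j}\lambda^{-(j-i+1)}\|\Pi_{ij}\Psi_{[i,j]}\|^2<\infty .$$
By dominated convergence, the expectation of every $X$ converges. The limit does not depend on where $X$ is placed.

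Finally, the expectation of $C_\ell$ in a finite chain is $Z_mz_\ell Z_{m'}/Z_{m+\ell+m'}$. Its limit is (7). ∎

### C. A Criterion for Finite Correlation

It remains to prove part 4 of Theorem 3.

**Proposition 9.** *Conditions (a), (b), (c) and (d) are equivalent.*

*Proof.* (a)⇒(b). By Proposition 5, only finitely many clusters have nonzero amplitude. Take a bond space whose basis is the set of their proper prefixes, including the empty word $\varnothing$. Define the following matrix entries, and set all others to zero:

- $\langle\varnothing|A^0|\varnothing\rangle=1$;
- $\langle u|A^s|us\rangle=1$ if $us$ is a basis element;
- $\langle u|A^s|\varnothing\rangle=\phi(us)$ if $us$ is a cluster.

Unique splitting into clusters gives $\Psi_n(s_1\cdots s_n)=\langle\varnothing|A^{s_1}\cdots A^{s_n}|\varnothing\rangle$.

(b)⇒(c). Every Schmidt rank is at most the size of the matrices.

(c)⇒(d). If the Schmidt ranks are at most $D$, the correlation ranks are at most $D^2$. A bound on the rank is the vanishing of minors, so it passes to the limit $\omega_x$.

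(d)⇒(a). For $i,j\ge1$, cutting $C_{i+j}$ after $i$ sites gives $C_{i+j}=X_i\otimes Y_j$. Here $X_i$ depends only on $i$, and $Y_j$ only on $j$. By (d) and translation invariance, the Hankel matrix
$$\big(\omega_x(C_{i+j})\big)_{i,j\ge1}$$
has finite rank. A linear dependence among its rows is a linear recurrence for the sequence (7). Hence $\sum_\ell z_\ell\lambda^{-\ell}s^\ell$ is a rational function of $s$.

By (6), this function is also entire, so it is a polynomial. Thus $z_\ell=0$ for all large $\ell$. The tape length is unbounded, so $v_t=0$ for some $t$. Proposition 5 gives (a). ∎

This completes the proof of Theorem 3. We record its consequence for the bond dimension.

**Corollary 10.** *Consider the family in Corollary 4. For $k\in K$, let $D(k)$ be the largest Schmidt rank of the ground states at $x=1/k$. No computable function $f$ on the positive integers satisfies $D(k)\le f(k)$ for all $k\in K$.*

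*Proof.* Suppose that $f$ exists. By Proposition 9, $k\notin K$ if and only if some $\Psi_n$ has Schmidt rank greater than $f(k)$ at some cut. For each $n$, this can be tested by linear algebra over $\mathbb Q$. The complement of $K$ would then be recursively enumerable, and $K$ would be decidable. ∎

## IV. Ground States of the Infinite Chain

Without its boundary terms, the interaction (2) has ground states consisting of an infinite tape with no head. These are product states for every $x$. To make the existence problem undecidable, we must exclude all periodic ground states of this kind.

**Theorem 11.** *The following problem is undecidable: given a frustration-free projection $h$ on $\mathbb C^{40}\otimes\mathbb C^{40}$ with rational entries, determine whether the infinite chain has a finitely correlated ground state.*

### A. A Chain with No Finitely Correlated Ground State

Let $\alpha,\beta,\gamma$ satisfy $\alpha\beta\gamma\ne0$ and $(3\alpha\beta\gamma)^3\ne(\alpha^3+\beta^3+\gamma^3)^3$. The *Sklyanin algebra* $S$ has generators $y_1,y_2,y_3$ of degree one and relations
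$$\alpha\,y_jy_k+\beta\,y_ky_j+\gamma\,y_i^2=0,\tag{9}$$
where $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$.

Let $\tau$ be the point $(\alpha:\beta:\gamma)$ on the elliptic curve
$$\alpha\beta\gamma\,(X^3+Y^3+Z^3)=(\alpha^3+\beta^3+\gamma^3)\,XYZ,$$
with origin $(1:-1:0)$. We use two published facts.

- **(S1)** The part of $S$ of degree $n$ has dimension $(n+1)(n+2)/2$ [23].
- **(S2)** If $\tau$ has infinite order, then $y_1,y_2,y_3$ act as zero on every finite-dimensional simple $S$-module [24], [25].

We fix rational parameters for which $\tau$ has infinite order. To see that they exist, note that the locus where $\tau$ has order at most $12$ meets each smooth member of the Hesse pencil in a finite set. It therefore lies in a proper closed subset of the parameter plane. By Mazur's theorem [26], every rational point of finite order has order at most $12$.

Regard the left sides of (9) as three real vectors in $\mathbb C^3\otimes\mathbb C^3$, and let $g$ be the projection onto their span. The kernel of $\sum_{j=1}^{n-1}g_j$ is the dual of the degree $n$ part of $S$. By (S1), $g$ is frustration-free.

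**Proposition 12.** *The interaction $g$ has no finitely correlated ground state.*

*Proof.* Suppose that $\omega$ is one, with period $p$. Let $W_j$ be the space of functionals $Y\mapsto\omega(X\otimes Y)$, where $X$ is supported on sites less than $j$, and $Y$ on sites at least $j$. Each $W_j$ is finite-dimensional, and periodicity identifies $W_{j+p}$ with $W_j$.

For $c,e\in\{1,2,3\}$, define
$$T_j^{ce}:W_j\to W_{j+1},\qquad(T_j^{ce}f)(Y)=f(|c\rangle\langle e|\otimes Y).$$
Let $r=(r_{ee'})$ be one of the three relation vectors. Then $|cc'\rangle\langle r|=|cc'\rangle\langle r|\,g$. Since $\omega(g_j)=0$, the Cauchy–Schwarz inequality gives
$$\sum_{e,e'}r_{ee'}\,T_{j+1}^{c'e'}T_j^{ce}=0\qquad\text{for all }j,c,c'.\tag{10}$$

Consider the operators
$$T_{p-1}^{c_{p-1}c_{p-1}}\cdots T_0^{c_0c_0}$$
on $W_0$, as $c_0,\dots,c_{p-1}$ vary. Their sum fixes the restriction of $\omega$ to the sites at least $0$, so it is not nilpotent.

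Levitzki's theorem [27] says that a semigroup of nilpotent matrices can be put simultaneously into strictly triangular form. Some product of these operators is therefore not nilpotent. It corresponds to a word $c_0\cdots c_{N-1}$, where $p$ divides $N$.

Let $y_e$ act from the right on $\bigoplus_{j\in\mathbb Z/N}W_j$, using $T_j^{c_je}$ on the summand $W_j$. By (10), this is a finite-dimensional right $S$-module. The element $y_{c_0}\cdots y_{c_{N-1}}$ acts on $W_0$ as the product just chosen, so it does not act nilpotently.

On the other hand, (S2) applies to the composition factors of the dual left module. It shows that every element of positive degree acts nilpotently. This is a contradiction. ∎

### B. Reduction from the Post Correspondence Problem

We use the following matrix problem. Given integer $3\times3$ matrices $M_1,\dots,M_5$ and nonzero vectors $u,v\in\mathbb Z^3$, decide whether
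$$u^TM_{a_k}\cdots M_{a_1}v=0\quad\text{for some }k\ge0\text{ and }a_1,\dots,a_k\in\{1,\dots,5\}.\tag{11}$$

This problem is undecidable, by the standard matrix encoding of the Post correspondence problem, which goes back to Paterson [28]. We recall the argument. Neary [29] proved that the correspondence problem is undecidable for five pairs of words $(w_a,w'_a)$. Write the words over $\{1,2\}$, and let $\nu(w)$ be the value of $w$ in base three. Put
$$M_a=\begin{pmatrix}3^{|w_a|}&0&\nu(w_a)\\0&3^{|w'_a|}&\nu(w'_a)\\0&0&1\end{pmatrix},\qquad u=(1,-1,0)^T .$$
The map $\nu$ is injective. Hence the correspondence problem has a solution starting with $a$ if and only if (11) holds for $v=M_a(0,0,1)^T$. An algorithm for (11), applied five times, would decide the correspondence problem.

Given an instance of (11), take the site space
$$\mathbb C|\#\rangle\ \oplus\ (\mathbb C^{13}\otimes\mathbb C^3).$$
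We call $\#$ the *separator* and the factor $\mathbb C^3$ the *track*. The basis of $\mathbb C^{13}$ consists of $a^{\mathsf L},a^{\mathsf R}$ for $a\in\{1,\dots,5\}$, and three *cursor* letters $e_1,e_2,e_3$.

Give $\#$, $a^{\mathsf L}$, $a^{\mathsf R}$ and $e_i$ the types $\mathsf{RL}$, $\mathsf{LL}$, $\mathsf{RR}$ and $\mathsf{LR}$, respectively. As before, a pair is legal if its common labels agree. Between consecutive separators, a legal word has the form
$$a_1^{\mathsf L}\cdots a_j^{\mathsf L}\;e_i\;a_{j+1}^{\mathsf R}\cdots a_k^{\mathsf R}.\tag{12}$$

Let $h$ be the projection whose kernel is defined by the following linear conditions on a two-site amplitude $\psi$. The first three are imposed for every value of the track indices.

1. The amplitude vanishes on illegal pairs.
2. We have $\psi(a^{\mathsf L}e_j)=\sum_i(M_a)_{ji}\,\psi(e_ia^{\mathsf R})$ for all $a,j$.
3. The vector $(\psi(\#e_i))_i$ is a multiple of $v$, and $\sum_iu_i\,\psi(e_i\#)=0$.
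4. If neither letter is a separator, the two track factors lie in $\ker g$.

The entries of $h$ are rational and can be computed from the instance. The interaction is frustration-free: on $n$ sites, take the word $(1^{\mathsf L})^n$ tensored with a zero-energy vector for $g$.

Theorem 11 now follows from the next proposition.

**Proposition 13.** *The interaction $h$ has a finitely correlated ground state if and only if (11) holds.*

*Proof.* Suppose that $a_1,\dots,a_k$ satisfy (11). Put $f_0=v$ and $f_j=M_{a_j}f_{j-1}$. Form the superposition of the words (12) with amplitudes $(f_j)_i$. It is nonzero because $v\ne0$.

Tensor this superposition with a nonzero zero-energy vector for $g$ on $k+1$ sites, and put a separator in front. The periodic tensor product of the normalized block satisfies conditions 1–4 on every bond. It is therefore a finitely correlated ground state.

Conversely, suppose that (11) fails. Let $\psi$ be a zero-energy vector on a finite interval. We claim that $\psi$ vanishes on every word containing two separators.

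By condition 1, it suffices to consider legal words. Choose two consecutive separators. Fix all letters outside them, all track indices, and the symbols $a_1,\dots,a_k$ in (12). Let $f_j\in\mathbb C^3$ be the vector of amplitudes with the cursor after $j$ symbols. Conditions 2 and 3 give
$$f_0=cv,\qquad f_j=M_{a_j}f_{j-1},\qquad u^Tf_k=0$$
for some scalar $c$. Since (11) fails, $c=0$. All the $f_j$ vanish, which proves the claim.

Now let $\omega$ be a finitely correlated ground state of period $p$. Its restriction to each finite interval is supported on zero-energy vectors. By the claim, the events that a separator occupies site $j$, $j+p$, $j+2p,\dots$ are pairwise disjoint up to probability zero. They have equal probabilities, so each has probability zero.

Thus $\omega$ is a state of the chain with site space $\mathbb C^{13}\otimes\mathbb C^3$. Its restriction to the track is periodic and has finite correlation rank. By condition 4, this restriction is a ground state of $g$, contradicting Proposition 12. ∎
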